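\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}_{bac}}
\newcommand{\Hg}{\mathcal{H}_{gac}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title[Groups between absolute continuity and continuity]{The groups between absolutely continuous and arbitrary homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
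We prove that exactly one group lies strictly between the group of bi-absolutely continuous homeomorphisms of the circle and the group of all its homeomorphisms. It consists of the maps that are locally bi-absolutely continuous on a dense open set. No topological or definability assumption is made. The same holds for the Cantor space, while for the interval there are exactly twelve intermediate groups.

On a closed manifold of dimension at least two, the analogous group is the only maximal subgroup that contains the measure preserving homeomorphisms. The proof rests on a version of the Oxtoby--Ulam theorem for several mutually singular measures.

We deduce that on the circle, the Cantor space and closed manifolds, no group strictly between the bi-absolutely continuous homeomorphisms and the full homeomorphism group admits a Polish group topology.
\end{abstract}

\maketitle

\section{Introduction}

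\begin{definition}
Let $X$ be a compact manifold or the Cantor space $\CC$. An \emph{OU measure} on $X$ is a finite Borel measure with no atoms and with support $X$, which vanishes on $\partial X$ if $X$ is a manifold.

Fix an OU measure $\mu$. For $g$ in the homeomorphism group $\HH(X)$, let $\Sigma(g)$ be the complement of the largest open set on which $\mu$ and $g_*\mu$ have the same null sets. Put
\[
\Hb=\{g\mid \Sigma(g)=\emptyset\},\qquad \Hg=\{g\mid \Sigma(g)\text{ is nowhere dense}\}.
\]
These are the groups of \emph{bi-absolutely continuous} and \emph{generically bi-absolutely continuous} homeomorphisms.
\end{definition}

Solecki \cite{Sol} found a Polish group topology $\tau_{ac}$ on $\Hb$ for the interval. De la Nuez Gonz\'alez \cite{dlN} extended it to the spaces above. For manifolds, and for certain measures on $\CC$, he proved that no group topology on $\Hb$ lies strictly between $\tau_{ac}$ and the compact-open topology. He proposed this as evidence that in dimension one there is no good regularity class between continuity and absolute continuity.

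That theorem concerns topologies on a fixed group. A new regularity class would be a larger group, and even a Polish one might contain $(\Hb,\tau_{ac})$ as a closed subgroup. Here we address the question directly, by determining the larger groups.

\subsection*{The intermediate groups}
Say that a closed set $F\subseteq[0,1]$ has \emph{size} $0$ if it is empty, $1$ if it is non-empty and nowhere dense, and $2$ otherwise. Its size \emph{at an endpoint} is the least size of its intersection with a closed neighborhood of that endpoint. For integers $0\le a_0,a_1\le a\le 2$, let $\HH_{a,a_0,a_1}$ consist of those $g$ in the group $\HH^+$ of increasing homeomorphisms for which $\Sigma(g)$ has size at most $a$, size at most $a_0$ at $0$, and size at most $a_1$ at $1$.

\begin{thmx}\label{A}
Let $\mu$ be an OU measure on $X$.
\begin{enumerate}[label=(\Roman*)]
\item If $X$ is $S^1$ or $\CC$, then $\Hg$ is the only group $G$ with $\Hb\subsetneq G\subsetneq\HH(X)$.
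\item If $X=[0,1]$, then the groups $G$ with $\Hb\cap\HH^+\subseteq G\subseteq\HH^+$ are exactly the fourteen groups $\HH_{a,a_0,a_1}$.
\end{enumerate}
\end{thmx}

In higher dimensions we can start from a much smaller group. Write $\HH(X,\mu)$ for the group of homeomorphisms preserving $\mu$, and $\MM(\mu)$ for the subgroup generated by those supported in balls. Write $\HH_0(X)$ for the identity component of $\HH(X)$.

\begin{thmx}\label{B}
Let $X$ be a closed connected manifold of dimension at least two and $\mu$ an OU measure. Every subgroup $G\le\HH(X)$ containing $\MM(\mu)$ satisfies
\[
G\subseteq\Hg\qquad\text{or}\qquad G\supseteq\HH_0(X).
\]
In particular, $\Hg$ is a maximal subgroup of $\HH(X)$, and it contains every proper subgroup that contains $\HH(X,\mu)$.
\end{thmx}

In these dimensions there is more than one group strictly between $\Hb$ and $\HH(X)$ (Remark \ref{r:dim}). We identify the largest one, but we do not list them all.

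The closest earlier results concern \emph{closed} subgroups. Giblin and Markovic \cite{GM} classified the closed transitive circle groups that contain a non-constant path. Le Roux \cite{LR} proved that, on a triangulable compact manifold of dimension at least two, the measure preserving elements form a maximal closed subgroup of $\HH_0(X)$. Such results cannot distinguish between groups containing $\Hb$, which is dense \cite{dlN}. For maximal subgroups of homeomorphism groups that stabilize partitions or filters see \cite{BEP}, and for recent descriptive set theoretic work on $\Hb$ see \cite{HV}.

\subsection*{Several measures at once}
The main tool for Theorem \ref{B} is the following. The case $r=1$ is the homeomorphic measures theorem \cite{OU}.

\begin{thmx}\label{C}
Let $X$ be a compact connected manifold of dimension at least two. Let $(\mu_i)_{i=1}^r$ and $(\nu_i)_{i=1}^r$ be two tuples of pairwise singular OU measures with $\mu_i(X)=\nu_i(X)$ for all $i$. Then there is a homeomorphism $h$, isotopic to the identity relative to $\partial X$, such that $h_*\mu_i=\nu_i$ for all $i$.
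\end{thmx}

For Theorem \ref{A} we use a counterpart for measure classes, Proposition \ref{p:classes}. Together they show that there is essentially only one totally singular homeomorphism.

\begin{corx}\label{D}
Let $M=\Hb$ in the setting of Theorem \ref{A}(I), and $M=\HH(X,\mu)$ in that of Theorem \ref{B}. The homeomorphisms $h$ with $h_*\mu\perp\mu$ form a single double coset of $M$. For each of them, $\HH(X)=MhMhM$.
\end{corx}

For instance, every homeomorphism of the circle is a composition of three bi-absolutely continuous maps and two copies of Minkowski's question mark function.

\subsection*{Polish groups}
If a good regularity class is one that defines a Polish group, then the expectation of \cite{dlN} is correct, and it holds in every dimension.

\begin{thmx}\label{E}
Let $X$ and $M$ be as in Corollary \ref{D}, and let $M\le G\lneq\HH(X)$. If the abstract group $G$ admits a Polish group topology, then $G\le\Hb$.
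\end{thmx}

In dimension at least two, absolute continuity is therefore the weakest non-trivial Polish regularity condition that all measure preserving homeomorphisms satisfy.

\subsection*{Structure of the paper}
Section \ref{s:prelim} contains elementary observations on singular measures. Section \ref{s:classes} treats tuples of measure classes on intervals and Cantor sets, and Section \ref{s:A} applies this to Theorem \ref{A}. Theorem \ref{C} and Corollary \ref{D} are proved in Section \ref{s:OU}, Theorem \ref{B} in Section \ref{s:B}, and Theorem \ref{E} in Section \ref{s:E}.

\section{Some preliminaries on singular measures}\label{s:prelim}

All measures are finite and Borel. We write $\alpha\sim\beta$ if $\alpha$ and $\beta$ have the same null sets. A homeomorphism is \emph{supported in} $A$ if it is the identity outside $A$.

Given OU measures $\alpha,\beta$, we write $\alpha=\alpha^a+\alpha^s$ and $\beta=\beta^a+\beta^s$ for the Lebesgue decomposition of each with respect to the other. Thus $\alpha^a\sim\beta^a$, and $\beta^a,\alpha^s,\beta^s$ are pairwise singular. The set
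\[
\Sigma(\alpha,\beta):=\supp(\alpha^s+\beta^s)
\]
is the complement of the largest open set on which $\alpha\sim\beta$. It has no isolated points, and $\Sigma(g)=\Sigma(\mu,g_*\mu)$. Clearly
\begin{equation}\label{e:sigma}
\Sigma(gh)\subseteq\Sigma(g)\cup g\Sigma(h),\qquad \Sigma(g^{-1})=g^{-1}\Sigma(g).
\end{equation}
Hence $\Hg$ and the sets $\HH_{a,a_0,a_1}$ are groups.

\begin{observation}\label{o:basic}
Let $E$ be a non-empty compact metrizable space without isolated points.
\begin{enumerate}[label=(\alph*)]
\item Given finitely many measures on $E$, every non-empty open set contains a non-empty open set $V$ such that each of the measures either vanishes on $V$ or is positive on all non-empty open subsets of $V$.
\item Given a measure $\lambda$ on $E$, every non-empty open set contains uncountably many disjoint $\lambda$-null Cantor sets. There is a non-atomic measure $\rho\perp\lambda$ with support $E$ and any prescribed positive mass. If $E$ is a manifold, we may take $\rho(\partial E)=0$.
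\item If $\lambda$ is non-atomic with support $E$ and $0<t<\lambda(E)$, then $\lambda=\sigma+\sigma'$, where $\sigma\perp\sigma'$ both have support $E$ and $\sigma(E)=t$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), consider the measures in turn. Pass to a smaller non-empty open set on which the current one vanishes, whenever there is such a set.

For (b), any non-empty open set contains a copy of $\CC\times\CC$, and all but countably many of its fibers are null. Let $(U_j)$ be a countable basis of non-empty open sets. Put a non-atomic measure on a null Cantor set in each $U_j$, avoiding the boundary, and take a weighted sum.

For (c), note that every non-empty open set contains compact nowhere dense sets of arbitrarily small positive measure. Choose inductively such sets $A_j,A_j'\subseteq U_j$, all disjoint, of total measure less than $\min\{t,\lambda(E)-t\}$. Enlarge $\bigcup_jA_j$ to a set $A$ of measure $t$ that misses $\bigcup_jA'_j$. Restrict $\lambda$ to $A$ and to its complement.
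\end{proof}

\section{Measure classes on intervals and Cantor sets}\label{s:classes}

Let $E\subseteq\R$ be a Cantor set and $\lambda$ a non-atomic probability measure with support $E$. The distribution function of $\lambda$ maps $E$ onto $[0,1]$ and takes $\lambda$ to Lebesgue measure. It is injective except that it identifies the two ends of each bounded gap. The images of these gaps form a countable dense set $Q\subseteq(0,1)$. So, as an ordered set, $E$ is $[0,1]$ with the points of $Q$ doubled.

If $(E',\lambda')$ gives rise to $Q'$ in the same way, then any increasing homeomorphism of $[0,1]$ taking $Q$ onto $Q'$ lifts to an increasing homeomorphism $E\to E'$.

\begin{lemma}\label{l:one}
In this situation there is an increasing homeomorphism $h:E\to E'$ with $h_*\lambda\sim\lambda'$.
\end{lemma}

\begin{proof}
It suffices to find an increasing bi-Lipschitz homeomorphism of $[0,1]$ taking $Q$ onto $Q'$. Run Cantor's back-and-forth argument, starting from $0\mapsto0$ and $1\mapsto1$. Keep all slopes between consecutive points in the open interval $(\frac12,2)$. This is possible because each new point can be matched with a point arbitrarily close to the one given by linear interpolation.
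\end{proof}

The next proof matches Cantor sets one at a time, in the spirit of Gorman's changes of variable \cite{Gor}.

\begin{proposition}\label{p:classes}
Let $E,E'\subseteq\R$ be two non-degenerate compact intervals or two Cantor sets. Let $(\lambda_i)_{i=1}^r$ and $(\lambda'_i)_{i=1}^r$ be tuples of pairwise singular non-atomic measures, with $\supp\lambda_i=E$ and $\supp\lambda'_i=E'$ for all $i$. Then some increasing homeomorphism $h:E\to E'$ satisfies $h_*\lambda_i\sim\lambda_i'$ for all $i$.
\end{proposition}

\begin{proof}
Push the measures forward by the normalized distribution functions of $\sum_i\lambda_i$ and $\sum_i\lambda'_i$. It is then enough to treat the case $E=E'=[0,1]$, with the additional requirement that $h(Q)=Q'$ for two given countable dense subsets of $(0,1)$.

Call an increasing bijection $p:D\to D'$ between compact subsets of $[0,1]$ containing $0$ and $1$ an \emph{approximation} if
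\[
p(D\cap Q)=D'\cap Q'\qquad\text{and}\qquad p_*(\lambda_i|_D)\sim\lambda'_i|_{D'}\quad\text{for all } i.
\]
Such a $p$ matches each gap $J$ of $D$ with a gap $J'$ of $D'$. An approximation can be extended in two ways.

First, any point of $Q$ in a gap $J$ can be added to $D$ by sending it to a point of $Q'\cap J'$.

Second, given $i$ and $\epsilon>0$, we can arrange that $\lambda_i([0,1]\setminus D)<\epsilon$. Choose a compact set $K$ that is disjoint from $D\cup Q$, is null for all $\lambda_j$ with $j\neq i$, and satisfies $\lambda_i([0,1]\setminus(D\cup K))<\epsilon$. We may assume that $K$ is the support of $\lambda_i|_K$. It meets only finitely many gaps $J$, each in a Cantor set. For each of these, choose in the same way a Cantor set $K'\subseteq J'\setminus Q'$ that is null for all $\lambda'_j$ with $j\ne i$ and is the support of $\lambda'_i|_{K'}$. Lemma \ref{l:one} extends $p$ by a map $K\cap J\to K'$, and the result is an approximation.

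The same applies to $p^{-1}$. Start with $D=D'=\{0,1\}$ and perform countably many such steps. We obtain an increasing bijection between dense sets that contain $Q$ and $Q'$ and have full measure for all $\lambda_i$ and all $\lambda_i'$, respectively. Its continuous extension is the required $h$.
\end{proof}

Taking $r=1$, and cutting the circle at a point, we see that $\HH(X)$ is transitive on classes of OU measures for $X=S^1$ and $X=\CC$. So is $\HH^+$ for $X=[0,1]$.

\begin{fact}[Knaster--Reichbach \cite{KR}]\label{f:KR}
Every homeomorphism between two closed nowhere dense subsets of $\CC$ extends to a homeomorphism of $\CC$.
\end{fact}

\begin{lemma}\label{l:extend}
Let $J$ be a compact interval or a Cantor space, and let $E,E'\subseteq J$ be nowhere dense Cantor sets. Let $\lambda,\lambda'$ be OU measures on $J$ with $\lambda(E)=\lambda'(E')=0$, and let $h:E\to E'$ be a homeomorphism. If $J$ is an interval, assume that $h$ is increasing and that $E,E'$ miss the endpoints. Then $h$ extends to a homeomorphism of $J$, increasing in the interval case, with $h_*\lambda\sim\lambda'$.
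\end{lemma}

\begin{proof}
Take any extension $h_0$, either by affine interpolation or by Fact \ref{f:KR}. Partition $J\setminus E'$ into intervals, or into non-empty clopen sets, with diameters tending to $0$. On the closure of each piece, Proposition \ref{p:classes} gives a homeomorphism, increasing in the interval case, that takes the class of $(h_0)_*\lambda$ to that of $\lambda'$. Together with the identity on $E'$ these form a homeomorphism $c$ of $J$. Use $c\circ h_0$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

In this section $X$ is $S^1$, $\CC$ or $[0,1]$. We let $\HH$ stand for $\HH(X)$ in the first two cases and for $\HH^+$ in the third. A \emph{cell} is, respectively, a non-degenerate closed arc, a non-empty proper clopen set, or a non-degenerate closed interval contained in $(0,1)$.

Fix a group $G$ with $\Hb\cap\HH\le G\le\HH$. Every OU measure is equivalent to $f_*\mu$ for some $f\in\HH$, and $f$ is unique up to right multiplication by an element of $\Hb\cap\HH$. So we may define
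\[
\alpha\approx\beta\quad\Longleftrightarrow\quad \alpha\sim f_*\mu\ \text{ and }\ \beta\sim f'_*\mu\ \text{ with }\ f^{-1}f'\in G .
\]
This is an $\HH$-invariant equivalence relation on OU measures, coarser than $\sim$. It determines $G$, since $g\in G$ if and only if $\mu\approx g_*\mu$.

\subsection*{Inserting a singular measure}

\begin{lemma}\label{l:key}
Let $\alpha,\beta$ be OU measures, and let $U$ be an open set that meets $\Sigma:=\Sigma(\alpha,\beta)$. There is a cell $J\subseteq U$ for which, after possibly exchanging $\alpha$ and $\beta$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set $E:=J\cap\Sigma$ is equal to $J$ if $U$ meets $\Int\Sigma$. Otherwise it is a nowhere dense Cantor set in $\Int J$.
\item For every non-atomic measure $\rho\perp\alpha+\beta$ concentrated on $E$, there is $k\in\HH$ supported in $J$ with $k_*\alpha\sim\alpha$ and $k_*\beta\sim\beta+\rho$.
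\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ meets $\Int\Sigma$, replace it by $U\cap\Int\Sigma$. Apply Observation \ref{o:basic}(a) in the space $\Sigma$. After shrinking $U$, we still have $U\cap\Sigma\ne\emptyset$, and each of $\beta^a,\alpha^s,\beta^s$ either vanishes on $U\cap\Sigma$ or is positive on all its non-empty relatively open subsets.

Choose a cell $J\subseteq U$ that meets $\Sigma$. If $U\cap\Sigma$ is nowhere dense, choose it with frontier disjoint from $\Sigma$. Then (i) holds. Each of $\beta^a|_E,\alpha^s|_E,\beta^s|_E$ is zero or has support $E$. The last two are not both zero, so by symmetry we may assume that $\beta^s|_E$ has support $E$.

Given $\rho$, apply Proposition \ref{p:classes} to the tuples
\[
(\beta^a|_E,\ \alpha^s|_E,\ \beta^s|_E)\qquad\text{and}\qquad(\beta^a|_E,\ \alpha^s|_E,\ \beta^s|_E+\rho),
\]
omitting any zero entries. This gives a homeomorphism $k$ of $E$ that preserves the class of $\alpha|_E$ and takes the class of $\beta|_E$ to that of $\beta|_E+\rho$.

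If $E\neq J$, extend $k$ to $J$ by Lemma \ref{l:extend}, preserving the class of $\alpha|_{J\setminus E}\sim\beta|_{J\setminus E}$. Finally, extend it by the identity outside $J$.
\end{proof}

If in addition $\alpha\approx\beta$, then any $k$ as in (ii) gives
\begin{equation}\label{e:insert}
\beta\approx\alpha\sim k_*\alpha\approx k_*\beta\sim\beta+\rho .
\end{equation}

\begin{definition}
An \emph{insertion} is a pair $(\lambda,\rho)$, where $\lambda$ is an OU measure and $\rho\perp\lambda$ is non-zero and non-atomic. It is \emph{thin} if $\supp\rho$ is $\lambda$-null and misses $\partial X$. It is \emph{thick} if $\supp\rho$ is a cell. It is \emph{allowed} if $\lambda\approx\lambda+\rho$.
\end{definition}

\begin{lemma}\label{l:all}
Suppose that $\alpha\approx\beta$. If $\Sigma(\alpha,\beta)$ is non-empty, then all thin insertions are allowed. If it has non-empty interior, then all thick insertions are allowed as well.
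\end{lemma}

\begin{proof}
By Lemma \ref{l:key}, Observation \ref{o:basic}(b) and \eqref{e:insert}, one insertion of the required kind is allowed. It remains to see that any two insertions $(\lambda,\rho)$ and $(\lambda',\rho')$ of the same kind are related by some $h\in\HH$ with $h_*\lambda\sim\lambda'$ and $h_*\rho\sim\rho'$.

For thin insertions, the supports of $\rho$ and $\rho'$ are nowhere dense Cantor sets, and Lemmas \ref{l:one} and \ref{l:extend} apply. On the circle, first rotate so that both supports miss a given point, and cut there.

For thick insertions, use Proposition \ref{p:classes} with $r=2$ on the cells and with $r=1$ on the rest of $X$.
\end{proof}

\subsection*{The circle and the Cantor space}
Insertions of both kinds exist by Observation \ref{o:basic}(b), and $\Sigma(\mu,\mu+\rho)=\supp\rho$ when $\rho\perp\mu$. Hence $\Hb\subsetneq\Hg\subsetneq\HH$.

Suppose that $G\neq\Hb$, so that all thin insertions are allowed. Let $\alpha,\beta$ be OU measures with $\Sigma=\Sigma(\alpha,\beta)$ nowhere dense. Then $\alpha|_{X\setminus\Sigma}$ is an OU measure, and $\alpha|_\Sigma$ is either zero or forms a thin insertion with it. The same holds for $\beta$. Therefore
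\begin{equation}\label{e:thin}
\alpha\approx\alpha|_{X\setminus\Sigma}\sim\beta|_{X\setminus\Sigma}\approx\beta ,
\end{equation}
and $G\supseteq\Hg$.

Suppose now that $G\not\subseteq\Hg$, so that all thick insertions are allowed. Let $\lambda\perp\rho$ be OU measures. Since $X$ is the union of two cells with disjoint interiors, two thick insertions give $\lambda\approx\lambda+\rho$. By symmetry $\rho\approx\lambda+\rho$, and so $\lambda\approx\rho$. Any two OU measures are singular to a common third one. Thus $\approx$ has a single class and $G=\HH$. This proves (I).

\subsection*{The interval}
A \emph{chain at $0$} is an insertion $(\lambda,\sum_n\rho_n)$, where the $\rho_n$ are concentrated on disjoint cells $J_n$ that decrease monotonically to $0$. It is \emph{thin} if each $(\lambda,\rho_n)$ is thin with $\supp\rho_n\subseteq\Int J_n$, and \emph{thick} if $\supp\rho_n=J_n$ for all $n$. Chains at $1$ are defined symmetrically. Adding insertions and chains to $\mu$ realizes each of the $1+4+9$ triples $(a,a_0,a_1)$, so the fourteen groups are distinct.

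Let $a,a_0,a_1$ be the largest sizes attained by the sets $\Sigma(g)$, $g\in G$: globally, at $0$ and at $1$. Then $G\le\HH_{a,a_0,a_1}$. By Lemma \ref{l:all}, thin insertions are allowed if $a\ge1$, and thick ones if $a=2$.

We claim that, likewise, thin chains at $0$ are allowed if $a_0\geq1$, and thick ones if $a_0=2$. Take $\alpha\approx\beta$ such that $\Sigma(\alpha,\beta)$ has size $a_0$ at $0$. Apply Lemma \ref{l:key} in a sequence of disjoint open intervals tending to $0$. Choose them to meet $\Sigma(\alpha,\beta)$, and to meet its interior if $a_0=2$. After passing to a subsequence, $\alpha$ and $\beta$ play the same roles each time. Choose the measures $\rho_n$ of the required kind, with summable masses. The resulting maps $k_n$ combine to a single $k\in\HH$, and \eqref{e:insert} shows that one chain of that kind is allowed. Any two chains of the same kind are related by an element of $\HH$: argue as in Lemma \ref{l:all} on each cell and on each interval between cells. This proves the claim. The same holds at $1$.

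Now let $\alpha,\beta$ be such that $\Sigma(\alpha,\beta)$ has sizes at most $a,a_0,a_1$. We must show that $\alpha\approx\beta$. Choose $0<s<t<1$ so that this set has size at most $a_0$ in $[0,s]$ and at most $a_1$ in $[t,1]$. We can change $\alpha$ into $\beta$ on $[0,s]$, $[s,t]$ and $[t,1]$ successively. So we may assume that $\alpha=\beta$ outside one of these intervals $I$. Then $\Sigma=\Sigma(\alpha,\beta)\subseteq I$ has size at most the corresponding number $b\in\{a_0,a,a_1\}$.

If $b=0$ there is nothing to prove. If $b=1$, then $\alpha|_\Sigma$ is zero, or it forms with $\alpha|_{X\setminus\Sigma}$ an allowed thin insertion or an allowed thin chain. The same holds for $\beta$, so \eqref{e:thin} applies.

If $b=2$, every insertion $(\lambda,\rho)$ with $\supp\rho=I$ is allowed. Indeed, it is either thick or the result of two successive thick chains. Take a non-atomic $\rho\perp\alpha+\beta$ with support $I$. Then
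\[
\alpha\approx\alpha+\rho\approx\alpha|_{X\setminus I}+\rho=\beta|_{X\setminus I}+\rho\approx\beta+\rho\approx\beta .
\]
This proves (II). \qed

\section{A simultaneous Oxtoby--Ulam theorem}\label{s:OU}

We use two classical results.

\begin{fact}[Oxtoby--Ulam \cite{OU}]\label{f:OU}
Any OU measure on $[0,1]^n$ is taken to a multiple of Lebesgue measure by a homeomorphism that fixes the boundary pointwise.
\end{fact}

\begin{fact}[Brown, Fathi; see \cite{Fa}]\label{f:brown}
Let $\lambda$ be an OU measure on a compact connected $n$-manifold $X$. There is a continuous surjection $\pi:[0,1]^n\to X$ that embeds $(0,1)^n$ as a dense open set of full measure, disjoint from $\pi(\partial[0,1]^n)$.
\end{fact}

Let $n\geq2$. A \emph{box} is a product of $n$ non-degenerate compact intervals. A tuple of measures on a box $R$ is \emph{admissible} if its entries are pairwise singular, are absolutely continuous with respect to Lebesgue measure, and have support $R$. Let $\mathcal D(R)$ be the group of diffeomorphisms of $R$ that are the identity near $\partial R$. It preserves admissibility.

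The new ingredient is that a single cut can divide all the measures in independently prescribed proportions.

\begin{lemma}\label{l:cut}
Let $(\lambda_i)_{i=1}^r$ be admissible on $R$, and let a coordinate hyperplane $P$ divide $R$ into two boxes $R^-$ and $R^+$. Given numbers $0<t_i<\lambda_i(R)$, there is $\phi\in\mathcal D(R)$ with $\phi_*\lambda_i(R^+)=t_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ smaller than all the numbers $t_i$ and $\lambda_i(R)-t_i$. There are disjoint sets $K_i\subseteq\Int R$, each a finite union of disjoint closed cubes, with $\lambda_i(R\setminus K_i)<\eta$. To find them, start with disjoint compact sets satisfying these inequalities, cover them by the cubes of a fine grid, and shrink the cubes slightly.

Choose disjoint open balls $U_i\subseteq\Int R$ centered on $P$, and closed balls $D_i\subseteq U_i\cap\Int R^-$. Let $(\psi^i_u)_{u\in[0,1]}$ be a smooth isotopy, compactly supported in $U_i$, that starts at the identity and satisfies $\psi^i_1(D_i)\subseteq\Int R^+$.

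There is $\phi_0\in\mathcal D(R)$ with $\phi_0(K_i)\subseteq D_i$ for all $i$. Indeed, since $n\ge2$, some element of $\mathcal D(R)$ takes the centers of the cubes of $K_i$ into $\Int D_i$ for every $i$. Precompose it with one that contracts each cube sufficiently close to its center.

For $s\in[0,1]^r$ put
\[
\phi_s=\psi^1_{s_1}\circ\dots\circ\psi^r_{s_r}\circ\phi_0,\qquad F_i(s)=\lambda_i(\phi_s^{-1}(R^+)).
\]
Each set $\phi_s^{-1}(P\cap R)$ is Lebesgue null, so $F_i$ is continuous by dominated convergence. If $s_i=0$, then $\phi_s(K_i)\subseteq\Int R^-$ and $F_i(s)<\eta<t_i$. If $s_i=1$, then $\phi_s(K_i)\subseteq R^+$ and $F_i(s)>\lambda_i(R)-\eta>t_i$. By the Poincar\'e--Miranda theorem \cite{Ku}, there is $s$ with $F_i(s)=t_i$ for all $i$.
\end{proof}

Cutting repeatedly, we obtain the following.

\begin{observation}\label{o:grid}
Let $(\lambda_i)$ and $(\lambda'_i)$ be admissible on $R$, with $\lambda_i(R)=\lambda'_i(R)$ for all $i$. For any grid subdividing $R$ there is $\phi\in\mathcal D(R)$ such that $\phi_*\lambda_i(R')=\lambda'_i(R')$ for all $i$ and all boxes $R'$ of the grid.
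\end{observation}

The rest of the argument follows the back-and-forth scheme of \cite{OU}.

\begin{proof}[Proof of Theorem \ref{C}]
Apply Fact \ref{f:brown} to $\sum_i(\mu_i+\nu_i)$. A homeomorphism of the cube that fixes the boundary descends to $X$, and so does its Alexander isotopy to the identity. We may therefore assume that $X=[0,1]^n$. By Fact \ref{f:OU}, applied to $\sum_i\mu_i$ and to $\sum_i\nu_i$, we may also assume that both tuples are admissible.

We construct $f_m,g_m\in\mathcal D(X)$ and successively finer dyadic grids $\mathcal P_m$ such that, for all $R\in\mathcal P_m$:
\begin{enumerate}[label=(\roman*)]
\item $\mu_i(f_m(R))=\nu_i(g_m(R))$ for all $i$;
\item $f_{m+1}(R)=f_m(R)$ and $g_{m+1}(R)=g_m(R)$;
\item $f_m(R)$ has diameter less than $1/m$ if $m$ is odd, and $g_m(R)$ has diameter less than $1/m$ if $m>0$ is even.
\end{enumerate}
Start with $\mathcal P_0=\{X\}$ and $f_0=g_0=\mathrm{Id}$. If $m+1$ is odd, put $f_{m+1}=f_m$ and choose $\mathcal P_{m+1}$ fine enough for (iii). In each box of $\mathcal P_m$, apply Observation \ref{o:grid} to the tuples $((g_m^{-1})_*\nu_i)_i$ and $((f_m^{-1})_*\mu_i)_i$. Let $\phi$ be the union of the resulting maps, and put $g_{m+1}=g_m\circ\phi^{-1}$. If $m+1$ is even, exchange the roles of the two sides.

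Let $h_m=g_m\circ f_m^{-1}$. By (ii), $h_{m'}$ maps $f_m(R)$ onto $g_m(R)$ whenever $m'\ge m$ and $R\in\mathcal P_m$. By (iii), both $(h_m)$ and $(h_m^{-1})$ are uniformly Cauchy. Thus $h_m$ converges to a homeomorphism $h$ that fixes the boundary.

The measures $(h_m)_*\mu_i$ and $\nu_i$ agree on the sets $g_m(R)$, $R\in\mathcal P_m$. These sets cover $X$, have null overlaps, and have small diameter for large even $m$. Passing to the weak limit gives $h_*\mu_i=\nu_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Suppose that $h_*\mu$ and $h'_*\mu$ are both singular to $\mu$. Apply Theorem \ref{C} or Proposition \ref{p:classes} to the pairs $(\mu,h_*\mu)$ and $(\mu,h'_*\mu)$. We get $k\in M$ with $h'^{-1}kh\in M$, that is, $h'\in MhM$.

Given $f\in\HH(X)$, Observation \ref{o:basic}(b) and the case $r=1$ provide $g\in\HH(X)$ with $g_*\mu\perp\mu+f_*\mu$. Both $g$ and $g^{-1}f$ lie in $MhM$, so $f\in MhMhM$.
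\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Let $X$ be a closed connected manifold of dimension $n\geq2$. A \emph{ball} is the image of a closed Euclidean ball under a chart. Among concentric balls, all but countably many have null boundary for a given measure.

Fix a group $G\supseteq\MM(\mu)$ and put $\OO=\{g_*\mu\mid g\in G\}$. Conjugating, we see that
\begin{equation}\label{e:orbit}
\MM(\lambda)\le G\qquad\text{for every }\lambda\in\OO .
\end{equation}
Below we apply Theorem \ref{C} to restrictions of measures to a ball with null boundary, and we extend the resulting maps by the identity.

\begin{lemma}\label{l:singular}
If $G\not\subseteq\Hg$, then two measures in $\OO$ are mutually singular on some non-empty open set.
\end{lemma}

\begin{proof}
There are $\alpha,\beta\in\OO$ such that $\Sigma(\alpha,\beta)$ has interior. Let $V\subseteq\Sigma(\alpha,\beta)$ be an open set given by Observation \ref{o:basic}(a) for $\beta^a,\alpha^s,\beta^s$. By symmetry we may assume that $\beta^s$ does not vanish on $V$. If $\beta^a$ vanishes on $V$ we are done, so assume it does not.

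Since $\beta^a\perp\beta^s$, the differentiation theorem for Radon measures \cite[Chapter 2]{Mat}, applied in a chart, gives a ball $B\subseteq V$ with $(\alpha+\beta)$-null boundary and
\[
0<\beta^a(B)<\beta^s(B).
\]
Restrict all measures to $B$. By Observation \ref{o:basic}(c), $\beta^s=\sigma+\sigma'$ for mutually singular OU measures $\sigma,\sigma'$ with $\sigma(B)=\beta^a(B)$. If $\alpha^s\ne0$, choose an OU measure $\rho\perp\alpha+\beta$ of the same mass as $\alpha^s$. Otherwise put $\rho=0$.

Theorem \ref{C}, with zero entries omitted, gives $k$ supported in $B$ with
\[
k_*\beta^a=\sigma,\qquad k_*\beta^s=\beta^a+\sigma',\qquad k_*\alpha^s=\rho .
\]
Then $k$ preserves $\beta$, so $k\in G$ by \eqref{e:orbit}, and $k_*\alpha\in\OO$. On $B$ we have $k_*\alpha\sim\sigma+\rho$, which is singular to $\alpha$.
\end{proof}

\begin{lemma}\label{l:ball}
Suppose that $\alpha,\gamma\in\OO$ are mutually singular on a ball $B$ with $(\alpha+\gamma)$-null boundary. Then $G$ contains every homeomorphism $f$ supported in $B$.
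\end{lemma}

\begin{proof}
Restrict all measures to $B$. Choose an OU measure $\gamma'\perp\alpha+f_*\alpha$ with the same mass as $\gamma$.

By Theorem \ref{C}, some $l$ supported in $B$ takes $(\alpha,\gamma)$ to $(\alpha,\gamma')$. It belongs to $\MM(\alpha)\le G$, so $l_*\gamma\in\OO$. By Theorem \ref{C} again, some $k$ supported in $B$ takes $(\gamma',\alpha)$ to $(\gamma',f_*\alpha)$. It belongs to $\MM(l_*\gamma)\le G$. Finally, $k^{-1}f\in\MM(\alpha)\le G$.
\end{proof}

\begin{fact}[Edwards--Kirby \cite{EK}]\label{f:EK}
Given an open cover of a closed manifold, every homeomorphism sufficiently close to the identity is a product of homeomorphisms, each supported in a member of the cover.
\end{fact}

\begin{proof}[Proof of Theorem \ref{B}]
The group $\MM(\mu)$ is transitive on $X$. Indeed, Fact \ref{f:OU} identifies a ball with $\mu$-null boundary with a cube carrying a multiple of Lebesgue measure. Compactly supported volume preserving diffeomorphisms are transitive on the open cube, because $n\geq2$. So the orbits of $\MM(\mu)$ are open, and $X$ is connected.

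If $G\not\subseteq\Hg$, the two lemmas give a ball $B$ such that $G$ contains all homeomorphisms supported in $B$. The same is then true of each $g(B)$ with $g\in G$, and the interiors of these balls cover $X$. By Fact \ref{f:EK}, $G$ is open in $\HH(X)$, so it contains $\HH_0(X)$.

For the last assertion, the case $r=1$ of Theorem \ref{C} gives $\HH(X)=\HH_0(X)\HH(X,\mu)$. Hence any subgroup that contains $\HH(X,\mu)$ and is not contained in $\Hg$ equals $\HH(X)$. Moreover $\Hg\neq\HH(X)$, because totally singular homeomorphisms exist.
\end{proof}

\begin{remark}\label{r:dim}
For $0\le d<n$, the condition $\dim\Sigma(g)\le d$ defines a group containing $\Hb$, by \eqref{e:sigma} and the sum theorem for closed sets in dimension theory. These groups differ from each other and from $\Hb$. To see this, add to $\mu$ a non-atomic measure whose support is a $\mu$-null Cantor set or a $\mu$-null $d$-cell, and normalize. So Theorem \ref{A}(I) does not extend to $n\geq2$.
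\end{remark}

\section{Polish topologies: proof of Theorem \ref{E}}\label{s:E}

Let $M\le G\lneq\HH(X)$, and let $\tau$ be a Polish group topology on $G$. By Theorems \ref{A} and \ref{B}, $G\le\Hg$. We will use two properties of $M$. It is transitive on $X$ if $X$ is a manifold, and if $X=\CC$ it is transitive on non-empty proper clopen sets. Also, its elements supported in any non-empty open set form a non-abelian group.

\begin{fact}[Pettis; see {\cite[9.9, 9.10]{Ke}}]\label{f:pettis}
If $A$ is a non-meager Borel subset of a Polish group, then $AA^{-1}$ is a neighborhood of the identity. Every Borel homomorphism between Polish groups is continuous.
\end{fact}

The argument in the next lemma is due to Kallman \cite{Kal}.

\begin{lemma}\label{l:kallman}
The inclusion $(G,\tau)\to\HH(X)$ is continuous.
\end{lemma}

\begin{proof}
For an open set $U$, let $G_U$ be the group of elements of $G$ supported in $U$. It is non-abelian when $U\ne\emptyset$. It follows that $g(U)\cap V=\emptyset$ if and only if $gG_Ug^{-1}$ commutes with $G_V$. So the sets $\{g\mid g(U)\cap V=\emptyset\}$ are $\tau$-closed.

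For $x\in X$ and an open set $O$, the set $\{g\mid g(x)\in O\}$ is a countable union of such sets. Hence the evaluation maps are $\tau$-Borel. They generate the Borel structure of $\HH(X)$, so Fact \ref{f:pettis} applies.
\end{proof}

\begin{lemma}\label{l:index}
The group $G\cap\Hb$ has countable index in $G$.
\end{lemma}

\begin{proof}
Say that $g$ is \emph{non-singular on} an open set $V$ if $(g^{-1})_*\mu\sim\mu$ on $V$. This is a Borel condition on $g$. Indeed, the $\epsilon$-$\delta$ criterion for absolute continuity can be tested on finite unions $O$ of basic open sets, and $g\mapsto\mu(g(O))$ is lower semicontinuous.

For non-empty $V,V'$ in a countable basis, let $A_{V,V'}$ be the set of $g\in G$ that are non-singular on $V$ and satisfy $\overline{V'}\subseteq g(V)$. These sets are $\tau$-Borel by Lemma \ref{l:kallman}, and they cover $G$ because $G\le\Hg$. So one of them, $A=A_{V,V'}$, is non-meager. Then $W=AA^{-1}$ is a $\tau$-neighborhood of the identity, and its elements are non-singular on $V'$.

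Choose $k_1,\dots,k_m\in M$ such that the sets $k_j(V')$ cover $X$. Then $\bigcap_jk_jWk_j^{-1}\subseteq\Hb$. Thus $G\cap\Hb$ is $\tau$-open, and it has countable index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By Lemma \ref{l:index}, the set $\OO=\{g_*\mu\mid g\in G\}$ meets only countably many measure classes. So there is a finite measure $\lambda$ with respect to which all members of $\OO$ are absolutely continuous. Suppose that $G\not\le\Hb$.

If $X$ is $S^1$ or $\CC$, then $G=\Hg$ by Theorem \ref{A}. Take a non-zero non-atomic measure $\rho$ on a $(\lambda+\mu)$-null Cantor set. The class of $\mu+\rho$ meets $\OO$, which contradicts the choice of $\lambda$.

If $\dim X\ge2$, there are $\alpha,\beta\in\OO$ with $\beta^s\ne0$. Choose a ball with $\alpha$-null boundary whose interior has positive $\beta^s$-measure. By Fact \ref{f:OU}, identify it with a cube on which $\alpha$ is a multiple of Lebesgue measure. The open cube contains a compact Lebesgue null set $Z$ of small diameter with $\beta(Z)>0$.

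For every sufficiently short vector $v$, translation by $v$ agrees on $Z$ with a compactly supported volume preserving diffeomorphism $k_v$ of the open cube. By \eqref{e:orbit}, $k_v\in G$. Since $(k_v)_*\beta(Z+v)>0$, we get $\lambda(Z+v)>0$ for all short $v$. But Fubini's theorem gives $\int\lambda(Z+v)\,dv=0$, because $Z$ is Lebesgue null. This contradiction completes the proof.
\end{proof}

\end{document}
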